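\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\stab}{stab}
\newcommand{\rmod}[1]{\operatorname{mod-}\hspace{-1.5pt}#1}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sB}{\underline{\mathcal{B}}}
\newcommand{\U}{\mathcal{U}_q}
\newcommand{\Tilt}{\mathcal{T}_q}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Stable Categories and Quantum $SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

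\begin{abstract}
Brightbill and Miemietz showed that the $N$-stable category of a symmetric algebra is $(-2,N)$-Calabi-Yau. We trace this property to quantum $SL_2$. We prove that every action of the Temperley-Lieb category by bimodules on the stable category of a self-injective algebra lifts to an action of all representations of quantum $SL_2$ on the module category. In particular, every stable equivalence of Morita type between self-injective algebras comes from such an action at a cube root of unity. In characteristic zero we then determine when the stable monomorphism category of a separable bimodule is fractionally Calabi-Yau. The answers are analogues of Jones' index theorem and of Gabriel's theorem, and all finite Coxeter diagrams occur.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The $N$-stable category $\stab_N(A)$ of a self-injective algebra $A$ is the stable category of chains of $N-2$ monomorphisms of $A$-modules. Brightbill and Miemietz \cite{BM} identified it as the missing term in Buchweitz's theorem \cite{Bu} for $N$-complexes, a result since extended by Liang \cite{Li}. They also proved that, for $A$ symmetric, its Serre functor satisfies $S^N\cong\Sigma^{-2}$. This makes it one of the basic examples of a category of negative fractional Calabi-Yau dimension.

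Monomorphism categories make sense far more generally \cite{Ku}. One may put a different symmetric algebra at each vertex of a quiver and a bimodule on each arrow. Which of the resulting stable categories are fractionally Calabi-Yau, and where does the integer $N$ come from? Dimension vectors cannot decide this, because adding projective bimodules makes the species as wild as one likes without changing the stable category. We answer both questions, in characteristic zero and for separable bimodules, by making use of exactly this freedom.

Let $\U$ be the abelian category of finite-dimensional representations of quantum $SL_2$, over an algebraically closed field of any characteristic. Suppose a bimodule over a self-injective algebra $C$ satisfies the Temperley-Lieb relations modulo projective bimodules. We show that, after a change of projective summands, it generates an action of the whole of $\U$ on $\rmod{C}$ (Theorem \ref{lifting}).

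The case $N=3$ already has a consequence for arbitrary stable equivalences of Morita type. Two self-injective algebras $A$ and $B$ are stably equivalent of Morita type if and only if $\U$, for $q^2+q+1=0$, acts on $\rmod{A}\oplus\rmod{B}$ so that the standard representation exchanges the two summands and the Steinberg representation acts by a projective bimodule (Theorem \ref{stable equivalences}). In characteristic zero, these are the $\mathbb{Z}/2$-graded finite exact module categories over $\U$, in the sense of \cite{EO}. Semisimple module categories over $\U$ are classified by graphs \cite{EO2, Os}. By contrast, every connected self-injective algebra is a block of an indecomposable exact one (Corollary \ref{wild}).

We then consider a bimodule ${}_AM_B$ over symmetric algebras whose relatively projective elements are a nonzero scalar $\delta$, and the stable category $\stab(M)$ of monomorphisms $X\otimes_AM\hookrightarrow Y$. In characteristic zero, Theorem \ref{index} states that $\stab(M)$ is fractionally Calabi-Yau if and only if the number of non-projective summands of $M\otimes M^*\otimes M\otimes\cdots$ grows at an exponential rate less than $2$. In that case the rate is $2\cos(\pi/N)$ for an integer $N$, the bimodule comes from an exact module category over $\U$ with $q^2$ of order $N$, and $S^N\cong\Sigma^{-2}$. For bipartite quivers with positive separable bimodules we deduce that the stable category is fractionally Calabi-Yau if and only if an associated Coxeter diagram is of finite type. It is then $(-2,h)$-Calabi-Yau, where $h$ is the Coxeter number (Theorem \ref{Gabriel}). The $N$-stable category is the case $A_{N-1}$. The types $H_3$, $H_4$ and $I_2(N)$ already occur over truncated polynomial rings.

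Two limits should be stated. Our description of stable equivalences reformulates, but does not settle, the Auslander-Reiten conjecture on the number of non-projective simple modules. And our Calabi-Yau criterion says nothing about bimodules that are not separable in the above sense.

Several ingredients are due to others. Extending a functor from tilting modules to all of $\U$ by means of a faithful Steinberg object is an idea of Ostrik \cite{Os}, developed in \cite{BEO}. That stable equivalences of Morita type are given by biadjoint bimodules is due to Dugas and Mart\'inez-Villa \cite{DM}. The preprojective algebra was recognized as the image of the quantum plane in \cite{MOV}. The bound $2$ goes back to Jones \cite{Jo}, and Gabriel's theorem for Coxeter quivers in fusion categories is due to Heng \cite{He}. Periodic semiorthogonal decompositions were related to continuants in \cite{DKS}, and to Verlinde categories in \cite{CE}. The new step is Lemma \ref{padding}, which makes these tools available in stable categories.

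Section \ref{definitions} fixes notation. The lifting theorem is proved in Section \ref{lifting section} and applied to stable equivalences in Section \ref{equivalence section}. Section \ref{bimodule section} introduces $\stab(M)$ and computes its Serre functor. Section \ref{CY section} contains the two classification theorems and examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions and Notation}
\label{definitions}

The field $k$ is algebraically closed. Algebras and modules are finite-dimensional, and modules are right modules.

\subsection{Bimodules}

Let $C$ be an algebra. An unadorned tensor product of $C$-modules and bimodules is taken over $C$. We write $\B(C)$ for the monoidal category of $C$-bimodules which are projective on each side. The projective bimodules form a two-sided tensor ideal in $\B(C)$. Factoring it out gives a Krull-Schmidt monoidal category $\sB(C)$. The \textbf{projective centre} $Z^{pr}(C)$ consists of the bimodule endomorphisms of $C$ which vanish in $\sB(C)$.

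\begin{lemma}
\label{projectivity}
A bimodule $W\in\B(C)$ is projective if and only if $X\otimes W$ is projective for every $C$-module $X$.
\end{lemma}

\begin{proof}
Necessity is clear. Every simple bimodule has the form $Y\otimes_kX$, with $X$ a simple right module and $Y$ a simple left module. If the condition holds, then $W\otimes^L_{C^e}(Y\otimes_kX)\cong(X\otimes W)\otimes^L_CY$ is concentrated in degree zero. Hence $W$ is projective.
\end{proof}

If $C=A\times B$, we write $1_A$ and $1_B$ for the two central idempotents. A bimodule $W$ is \textbf{odd} if $1_AW1_A=0=1_BW1_B$. A \textbf{stable equivalence of Morita type} \cite{Br} between $A$ and $B$ is a pair of bimodules ${}_AM_B$ and ${}_BM'_A$, projective on each side, such that $M\otimes M'\cong A$ and $M'\otimes M\cong B$ in $\sB(C)$.

\subsection{Symmetric Algebras}
\label{symmetric}

Let $C$ be symmetric, with symmetrizing form $t$. For $W\in\B(C)$, the linear dual $W^*$ is both a left and a right dual of $W$. The two evaluation maps, both denoted $\varepsilon$, are determined by
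$$t(\varepsilon(w\otimes\phi))=\phi(w)=t(\varepsilon(\phi\otimes w)).$$
Since $t$ is a trace, both dualities give the same identification of $(W\otimes W')^*$ with $W'^*\otimes W^*$.

Suppose $C=A\times B$ and $M\in\B(C)$ is an $(A,B)$-bimodule. Write $u_A:A\to M\otimes M^*$ and $u_B:B\to M^*\otimes M$ for the coevaluations. The central elements $\pi_M=\varepsilon u_A$ and $\pi_{M^*}=\varepsilon u_B$ are the \textbf{relatively projective elements} of \cite{Lin}. Rescaling the forms on $A$ and $B$ by $s_A$ and $s_B$ multiplies them by $s_B/s_A$ and $s_A/s_B$, respectively.

\subsection{Calabi-Yau Categories}

A Hom-finite triangulated category with suspension $\Sigma$ and Serre functor $S$ is \textbf{$(m,l)$-Calabi-Yau} if $S^l\cong\Sigma^m$ as functors. It is \textbf{fractionally Calabi-Yau} if this holds for some $m\in\mathbb{Z}$ and $l>0$.

Let $\Lambda$ be a Gorenstein algebra. Its singularity category $D^s(\Lambda)$, the quotient of $D^b(\rmod{\Lambda})$ by the perfect complexes, is equivalent to the stable category of Gorenstein projective modules \cite{Bu}. The functor $-\otimes^L_\Lambda\Lambda^*$ is an autoequivalence of $D^b(\rmod{\Lambda})$ with inverse $\RHom_\Lambda(\Lambda^*,-)$, and $\Sigma^{-1}(-\otimes^L_\Lambda\Lambda^*)$ is a Serre functor on $D^s(\Lambda)$ \cite[Section 6.4]{Kr}.

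\subsection{Quantum $SL_2$}

A \textbf{self-duality} in a monoidal category is an object $V$ with morphisms $u:\one\to V\otimes V$ and $e:V\otimes V\to\one$ such that
$$(e\otimes V)(V\otimes u)=\id_V=(V\otimes e)(u\otimes V).$$
Its \textbf{loop} is $eu\in\End(\one)$. Loops add under direct sums of self-dualities. A self-duality whose loop is the scalar $\delta\in k$ is a \textbf{Temperley-Lieb datum} of parameter $\delta$.

Write $\delta=-(q+q^{-1})$. Let $N$ be the least positive integer for which the quantum integer $[N]_q$ vanishes in $k$, or $N=\infty$ if there is none. In characteristic zero, $N$ is finite exactly when $q^2$ is a root of unity other than $1$, and it is then the order of $q^2$. Let $\U$ be the rigid braided abelian category of finite-dimensional type one weight modules over Lusztig's form of $U_q(\mathfrak{sl}_2)$, and let $\Tilt$ be its subcategory of tilting modules. We write $\nabla_n$ and $T_n$ for the dual Weyl module and the indecomposable tilting module of highest weight $n$, with $\nabla_{-1}=T_{-1}=0$. We use the following standard facts; see \cite{Do, Os, STWZ}.

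\begin{enumerate}
\item[(Q1)] The module $\nabla_1=T_1$ carries a Temperley-Lieb datum of parameter $\delta$. Any such datum in an idempotent complete, additive, $k$-linear monoidal category is its image under a monoidal functor from $\Tilt$, unique up to isomorphism. The functor $K^b(\Tilt)\to D^b(\U)$ is a monoidal equivalence.
\item[(Q2)] The quotient of the tensor algebra of $\nabla_1$ by the image of $u$ is $\bigoplus_n\nabla_n$. We have $\dim\nabla_n=n+1$ and $\Hom(\nabla_1\otimes\nabla_n,\nabla_{n+1})\cong k$.
\item[(Q3)] For each $X\in\U$ there is an $n\ge0$ such that $\nabla_n$ and $X\otimes\nabla_n$ are tilting. (Take $\nabla_n$ simple with $n$ large. Then $X\otimes\nabla_n$ and its dual are filtered by dual Weyl modules.)
\item[(Q4)] For $0\le j\le N-2$, the unit is a summand of $T_j\otimes T_j$, and $T_j\otimes T_1\cong T_{j-1}\oplus T_{j+1}$.
\item[(Q5)] Let $N<\infty$. The \textbf{Steinberg module} is $\St=\nabla_{N-1}=T_{N-1}$. Both $\nabla_{2N-1}$ and $T_{2N-2}$ are summands of objects of the form $\St\otimes X$, and there is an exact sequence
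$$0\to\one\to T_{2N-2}\to\nabla_{2N-2}\to0.$$
\item[(Q6)] Let $\operatorname{char}k=0$. Then $\dim T_n\le2(n+1)$. If $N=\infty$, then $\U$ is semisimple. If $N<\infty$, its projective objects are the summands of the objects $\St\otimes X$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lifting Stable Actions}
\label{lifting section}

\begin{definition}
An \textbf{action} of $\U$ on $\rmod{C}$ is an exact $k$-linear monoidal functor $\Phi$ from $\U$ to $C$-bimodules. By rigidity, its values lie in $\B(C)$. A \textbf{stable action} is a $k$-linear monoidal functor $\Psi:\Tilt\to\sB(C)$, or equivalently a Temperley-Lieb datum in $\sB(C)$.

An action or stable action is \textbf{of Verlinde type} if $N<\infty$ and $\St$ is sent to a projective bimodule. If $C=A\times B$, it is \textbf{graded} if $\nabla_1$ is sent to an odd bimodule.
\end{definition}

A stable action of Verlinde type is thus an action of the Verlinde category $\Tilt/\langle\St\rangle$. Every action restricts to a stable action, and our aim is to prove the converse. For the rest of this section $C$ is self-injective. To treat the ungraded and graded cases together, we assume that either $C=A=B$ or $C=A\times B$.

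\subsection{Correcting the Relations}

The duality axioms lift by a familiar argument.

\begin{lemma}
\label{zigzag}
Every self-duality in $\sB(C)$ is isomorphic to the image of a self-duality in $\B(C)$.
\end{lemma}

\begin{proof}
Represent the object by a bimodule $V$ without projective summands, and choose representatives $u$ and $e$. Endomorphisms of $V$ which factor through a projective lie in the radical of $\End(V)$. Hence $a=(e\otimes V)(V\otimes u)$ is invertible. Replacing $e$ by $e(a^{-1}\otimes V)$ does not change its stable class and makes $a$ the identity. It follows that $(V\otimes e)(u\otimes V)$ is idempotent. It is invertible for the same reason as $a$, so it is the identity too.
\end{proof}

The loop of the lift is only correct modulo $Z^{pr}(C)$. We cancel the error with projective summands. Let $Q$ be the basic projective generator of the category of $(A,B)$-bimodules, and let $Q'$ be that of the $(B,A)$-bimodules. Since $A$ and $B$ are self-injective, both duals of $Q$ are isomorphic to $Q'$. Fix two dualities $(u_1,e_1)$ and $(u_2,e_2)$, where
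\begin{align*}
u_1&:A\to Q\otimes Q', & e_1&:Q'\otimes Q\to B,\\
u_2&:B\to Q'\otimes Q, & e_2&:Q\otimes Q'\to A.
\end{align*}
For an automorphism $f$ of $Q$, let $W_f$ be the self-duality on $Q\oplus Q'$ given by
$$u=(f\otimes Q')u_1+u_2,\qquad e=e_1(Q'\otimes f^{-1})+e_2.$$

\begin{lemma}
\label{padding}
Every element of $Z^{pr}(C)$ is the loop of a direct sum of at least two self-dualities of the form $W_f$.
\end{lemma}

\begin{proof}
For $f\in\End(Q)$, put
$$\lambda(f)=e_2(f\otimes Q')u_1,\qquad\rho(f)=e_1(Q'\otimes f)u_2.$$
These are linear in $f$, and the loop of $W_f$ is $\lambda(f)+\rho(f^{-1})$.

We claim that $\lambda$ has image $Z^{pr}(A)$. Let $I$ be the image of $e_2$. The identity $(e_2\otimes Q)(Q\otimes u_2)=\id_Q$ gives $IQ=Q$. As $Q$ is a generator of left $A$-modules, $I=A$. So every map from a projective bimodule to $A$ lifts along $e_2$, and each $z\in Z^{pr}(A)$ has the form $e_2g$ with $g:A\to Q\otimes Q'$. By adjunction, $g=(f\otimes Q')u_1$ for some $f\in\End(Q)$. This proves the claim. Symmetrically, $\rho$ has image $Z^{pr}(B)$.

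The algebra $\End(Q)$ is spanned by its units. It is therefore enough to realize $c\lambda(f)$ and $c\rho(f)$ for a unit $f$ and $c\in k$. Let $c_1,c_2,c_3$ be the roots of $x^3-cx^2-1$. They are nonzero and satisfy
$$\textstyle\sum_i c_i=c,\qquad\sum_i c_i^{-1}=0.$$
Thus $\bigoplus_iW_{c_if}$ has loop $c\lambda(f)$, and $\bigoplus_iW_{(c_if)^{-1}}$ has loop $c\rho(f)$.
\end{proof}

\subsection{Extension to All Representations}

The added summands have a second use: they make every tilting module act faithfully. Given this, the proof of the next result follows \cite{Os, BEO}.

\begin{proposition}
\label{extension}
Let $V$ be a Temperley-Lieb datum in $\B(C)$ which has $(Q\oplus Q')^{\oplus2}$ as a direct summand. Then the corresponding functor $\Phi:\Tilt\to\B(C)$ extends to an action of $\U$.
\end{proposition}

\begin{proof}
Suppose $\nabla_n$ is tilting. We first show that the exact functor $-\otimes\Phi(\nabla_n)$ is faithful. Assume it kills a module $Y\neq0$. Since $\U$ is braided, it also kills $Y\otimes V$ and $Y\otimes V\otimes V$. Their direct sum has a projective generator of $\rmod{C}$ as a summand, so $\Phi(\nabla_n)=0$.

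The class of $\nabla_n$ is a Chebyshev polynomial in that of $\nabla_1$, with roots $2\cos(j\pi/(n+1))$ for $1\le j\le n$. Therefore $-\otimes V$ acts on $K_0(\rmod{C})$ with spectral radius less than $2$. But by the hypothesis on $V$, this functor at least doubles the length of every module. This is a contradiction.

By (Q1), $\Phi$ induces a triangulated monoidal functor
$$D^b(\U)\cong K^b(\Tilt)\to K^b(\B(C))\to D^b(\rmod{C^e}).$$
Let $X\in\U$, and choose $n$ as in (Q3). The complex $\Phi(X)\otimes\Phi(\nabla_n)\cong\Phi(X\otimes\nabla_n)$ has cohomology only in degree zero. By faithfulness, so does $\Phi(X)$. This cohomology has finite projective dimension on each side, so it lies in $\B(C)$ because $C$ is self-injective. We obtain a monoidal functor $\U\to\B(C)$. It is exact, being the restriction of a triangulated functor.
\end{proof}

\begin{theorem}
\label{lifting}
Let $C$ be self-injective. Every stable action is isomorphic to the restriction of an action of $\U$ on $\rmod{C}$. The action can be chosen so that no nonzero proper Serre subcategory is invariant, and to be graded if the stable action is graded.
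\end{theorem}

\begin{proof}
By Lemma \ref{zigzag}, the datum lifts to a self-duality with loop $\delta+z$, where $z\in Z^{pr}(C)$. Add a sum of self-dualities $W_f$ with loop $-z$, as in Lemma \ref{padding}. This does not change the image in $\sB(C)$, and in the graded case the result is still odd. Now apply Proposition \ref{extension}. As in its proof, a nonzero invariant Serre subcategory contains a projective generator.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable Equivalences}
\label{equivalence section}

Following \cite{EO}, an action makes $\rmod{C}$ an \textbf{exact module category} if $Y\otimes\Phi(P)$ is projective for every module $Y$ and every projective $P\in\U$.

\begin{proposition}
\label{exact}
Let $C$ be any algebra, let $N<\infty$, and let $\Phi$ be an action on $\rmod{C}$.\\
1) If $\Phi$ is of Verlinde type, then $C$ is self-injective.\\
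2) If $\operatorname{char}k=0$, then $\Phi$ is of Verlinde type if and only if $\rmod{C}$ is an exact module category.
\end{proposition}

\begin{proof}
1) Exact sequences in $\B(C)$ split on each side. So by (Q5), every module $Y$ embeds in $Y\otimes\Phi(T_{2N-2})$, which is projective.

2) Combine (Q6) with Lemma \ref{projectivity}.
\end{proof}

\begin{theorem}
\label{stable equivalences}
Let $q^2+q+1=0$. For algebras $A$ and $B$, the following are equivalent.\\
1) $A$ and $B$ are self-injective and stably equivalent of Morita type.\\
2) $\U$ has a graded action of Verlinde type on $\rmod{A}\oplus\rmod{B}$.

Moreover, every stable equivalence of Morita type between self-injective algebras is given, up to projective summands, by the action of $\nabla_1$ in such an action.
\end{theorem}

\begin{proof}
Here $\delta=1$, $N=3$ and $\nabla_1\otimes\nabla_1\cong\one\oplus\St$.

Assume 2), and write $\Phi(\nabla_1)=M\oplus M'$. Then $M\otimes M'\cong A$ and $M'\otimes M\cong B$ up to summands of the projective bimodule $\Phi(\St)$. The algebras are self-injective by Proposition \ref{exact}.

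Conversely, let $(M,M')$ be a stable equivalence of Morita type. Every equivalence in a bicategory can be made an adjoint equivalence. So there are isomorphisms $\eta:A\to M\otimes M'$ and $\epsilon:M'\otimes M\to B$ in $\sB(A\times B)$ satisfying the triangle identities. Then $V=M\oplus M'$, with $u=\eta+\epsilon^{-1}$ and $e=u^{-1}$, is a Temperley-Lieb datum of parameter $1$. Since $u$ is invertible, $\St$ is sent to zero. Theorem \ref{lifting} gives the required action.
\end{proof}

In characteristic $3$ we have $q=1$, so the acting category consists of the rational representations of the algebraic group $SL_2$.

\begin{corollary}
\label{wild}
Let $\operatorname{char}k=0$ and $3\le N<\infty$. For every self-injective algebra $A$, the category $\rmod{A^{N-1}}$ is an indecomposable exact module category over $\U$.
\end{corollary}

\begin{proof}
The Verlinde category is semisimple with $N-1$ simple objects. Its regular module gives a monoidal functor from $\Tilt$ to $k^{N-1}$-bimodules which kills $\St$. Tensor over $k$ with $A$, then apply Theorem \ref{lifting} and Proposition \ref{exact}.
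\end{proof}

\begin{remark}
In characteristic zero, the Auslander-Reiten conjecture for stable equivalences of Morita type between self-injective algebras (see \cite{Pa}) becomes the following statement. For $q$ a primitive cube root of unity, the two halves of a graded finite exact module category over $\U$ have equally many non-projective simple objects. We do not know whether this holds.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Stable Category of a Bimodule}
\label{bimodule section}

From now on, $A$ and $B$ are symmetric algebras, $C=A\times B$ is not semisimple, and $M\in\B(C)$ is an $(A,B)$-bimodule.

\subsection{The Monomorphism Category}

Let $\Lambda=\Lambda_M=C\oplus M$ be the tensor algebra of $M$ over $C$. A $\Lambda$-module is a morphism of $B$-modules $X\otimes_AM\to Y$. Every $\Lambda$-module $Z$ has the functorial resolution
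\begin{equation}
\label{standard}
0\to Z\otimes M\otimes\Lambda\to Z\otimes\Lambda\to Z\to0.
\end{equation}
It follows that a bounded complex is perfect over $\Lambda$ if and only if it is perfect over $C$. Applying (\ref{standard}) and its left-handed version to $\Lambda^*$ shows that $\Lambda$ is Gorenstein.

\begin{definition}
The \textbf{stable category of $M$} is $\stab(M)=D^s(\Lambda_M)$.
\end{definition}

The Gorenstein projective $\Lambda$-modules are those for which $X\otimes_AM\to Y$ is a monomorphism \cite{Ku}. Thus $\stab(M)$ is a stable monomorphism category, and for $A=B=M$ it is $\stab_3(A)$. The algebras $A$ and $B$ need not be connected, so every species on a bipartite quiver is included.

Let $\Theta$ be a $\Lambda$-bimodule which lies in $\B(C)$ as a $C$-bimodule. By (\ref{standard}), $Z\otimes^L_\Lambda\Theta$ is the cone of a map $Z\otimes M\otimes\Theta\to Z\otimes\Theta$. Hence $\Theta$ induces an endofunctor of $\stab(M)$. Call $\Theta$ \textbf{negligible} if it is projective as a $C$-bimodule. A negligible bimodule induces the zero functor. So a bimodule map with negligible kernel and cokernel induces an isomorphism of functors.

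\begin{lemma}
\label{invariance}
1) If $P$ is a projective $(A,B)$-bimodule, then $\stab(M\oplus P)\cong\stab(M)$.\\
2) Let $g$ be an automorphism of $M$ which is the identity in $\sB(C)$, and let $\gamma=\id_C\oplus g$ be the induced automorphism of $\Lambda$. Then ${}_\gamma\Lambda$ induces the identity of $\stab(M)$, up to isomorphism.
\end{lemma}

\begin{proof}
1) Derived induction and restriction along $\Lambda_{M\oplus P}\to\Lambda_M$ preserve bounded complexes and perfect complexes. They therefore induce adjoint functors on the singularity categories. The unit is invertible because the kernel $P$ is negligible. Restriction detects perfect complexes, so the counit is invertible as well.

2) Write $g=\id+pi$, with $i:M\to P$, $p:P\to M$ and $P$ projective. Make $\Theta=A\oplus B\oplus(M\oplus P)$ a $\Lambda$-bimodule by
$$a\cdot m=(am,0),\qquad m\cdot b=(mb,i(mb)).$$
The maps $(m,x)\mapsto m$ and $(m,x)\mapsto m+p(x)$, extended by the identity on $A\oplus B$, are surjective bimodule maps $\Theta\to\Lambda$ and $\Theta\to{}_\gamma\Lambda$. Both kernels are isomorphic to $P$.
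\end{proof}

\subsection{The Serre Functor}

Given bimodule maps $v_A:A\to M\otimes M^*$ and $v_B:B\to M^*\otimes M$, let $\Theta(v_A,v_B)$ be the complex of $\Lambda$-bimodules
$$\Lambda\otimes\Lambda\longrightarrow\Lambda\otimes M^*\otimes\Lambda$$
in degrees $-1$ and $0$ whose differential is determined by
$$1_A\otimes1_A\mapsto v_A(1)\otimes1_A,\qquad1_B\otimes1_B\mapsto1_B\otimes v_B(1).$$

\begin{proposition}
\label{Serre}
The inverse Serre functor of $\stab(M)$ is $-\otimes_\Lambda\Theta(u_A,u_B)$. The same holds with $u_A$ replaced by $(g\otimes M^*)u_A$, for any $g$ as in Lemma \ref{invariance}.
\end{proposition}

\begin{proof}
We have $S^{-1}=\Sigma\RHom_\Lambda(\Lambda^*,-)$. For the module $\Lambda^*$, the sequence (\ref{standard}) is a projective resolution compatible with the left action of $\Lambda$. Thus $\RHom_\Lambda(\Lambda^*,Z)$ is the two-term complex
$$Z\otimes\Lambda\cong\Hom_C(\Lambda^*,Z)\longrightarrow\Hom_C(\Lambda^*\otimes M,Z)\cong Z\otimes M^*\otimes\Lambda,$$
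in which $\psi$ is sent to $\phi\otimes m\mapsto\psi(\phi)m-\psi(\phi m)$.

Write $u_A(1)=\sum m_j\otimes m_j^*$ and $u_B(1)=\sum n_i^*\otimes n_i$. These satisfy
$$\textstyle\sum m_j\varepsilon(m_j^*\otimes m)=m=\sum\varepsilon(m\otimes n_i^*)n_i.$$
With the identifications of Section \ref{symmetric}, the differential is therefore
$$\textstyle z\otimes x\mapsto\sum zm_j\otimes m_j^*\otimes x-\sum z\otimes n_i^*\otimes n_ix.$$
The first sum vanishes on $Z1_B\otimes1_B\Lambda$ and the second vanishes on $Z1_A\otimes1_A\Lambda$, so the sign can be dropped. This proves the first statement.

Applying $\gamma$ to the left-hand factor $\Lambda$ identifies $\Theta(u_A,u_B)$ with the twist ${}_\gamma\Theta((g\otimes M^*)u_A,u_B)$. The second statement now follows from Lemma \ref{invariance}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Calabi-Yau Properties of $\stab(M)$}
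\label{CY section}

\begin{definition}
Let $\delta\in k^\times$. The bimodule $M$ is \textbf{$\delta$-separable} if, for suitable symmetrizing forms, $\pi_M\equiv\delta$ and $\pi_{M^*}\equiv\delta$ modulo the projective centres.
\end{definition}

In this case $V=M\oplus M^*$, with $u=u_A+u_B$ and $e=\varepsilon$, defines a graded stable action $\Psi$, where $\delta=-(q+q^{-1})$. We say $M$ is \textbf{of Verlinde type} if $\Psi$ is. Since $\delta\ne0$, we have $N\ge3$.

\subsection{Powers of the Serre Functor}
\label{powers section}

Let $M$ be $\delta$-separable. Apply Lemma \ref{padding} with $Q'=Q^*$ and the dualities of Section \ref{symmetric}. It adds copies of $Q$ to $M$ and replaces $u_A$ by $(g\otimes M^*)u_A$, where $g$ is the identity on the original $M$ and an automorphism on the added summand. By Lemma \ref{invariance} and Propositions \ref{extension} and \ref{Serre}, we may therefore assume the following:
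\begin{itemize}
\item there is a graded action $\Phi$ lifting $\Psi$, with $\Phi(\nabla_1)=V$ and coevaluation $v=v_A+v_B$;
\item $S^{-1}\cong-\otimes_\Lambda\Theta$, where $\Theta=\Theta(v_A,v_B)$.
\end{itemize}

Let $R$ be the quotient of the tensor algebra of $V$ over $C$ by the image of $v$. As $\Phi$ is exact and monoidal, (Q2) gives $R=\bigoplus_nR_n$ with $R_n=\Phi(\nabla_n)$. Let $\Pi_j\subseteq R$ be spanned by the tensors with exactly $j$ factors from $M^*$. Then $\Pi_0=\Lambda$, and $\Pi_j$ is a $\Lambda$-bimodule. With rows and columns indexed by $A$ and $B$,
\begin{equation}
\label{matrix}
\Pi_j=\begin{bmatrix}1_AR_{2j}&1_AR_{2j+1}\\1_BR_{2j-1}&1_BR_{2j}\end{bmatrix}.
\end{equation}

\begin{proposition}
\label{powers}
For all $j\ge0$, we have $S^{-j}\cong-\otimes^L_\Lambda\Pi_j$.
\end{proposition}

\begin{proof}
By the definition of $R$, the cokernel of the differential of $\Pi_j\otimes_\Lambda\Theta$ is $\Pi_{j+1}$. It remains to show that this differential is injective. Its four matrix entries are direct summands of the images under $\Phi$ of the maps
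$$\nabla_n\to\nabla_{n+1}\otimes\nabla_1,\qquad(\nabla_n\otimes\nabla_1)\oplus\nabla_{n+1}\to\nabla_{n+1}\otimes\nabla_1\otimes\nabla_1$$
induced by the coevaluation, for $n=2j-1$ and $n=2j$. By (Q2), these maps have cokernels $\nabla_{n+2}$ and $\nabla_{n+3}$. Counting dimensions shows that they are injective, and $\Phi$ is exact.
\end{proof}

We record the exact sequences found in this proof:
\begin{equation}
\label{Koszul}
0\to\nabla_n\to\nabla_{n+1}\otimes\nabla_1\to\nabla_{n+2}\to0.
\end{equation}

\begin{proposition}
\label{CY}
Let $k$ have any characteristic. If $M$ is $\delta$-separable and of Verlinde type, then $\stab(M)$ is $(-2,N)$-Calabi-Yau.
\end{proposition}

\begin{proof}
Let $X\in\U$ be a quotient of an even tensor power of $\nabla_1$. Define a $\Lambda$-bimodule
$$\Lambda\langle X\rangle=\begin{bmatrix}1_A\Phi(X)&1_A\Phi(X\otimes\nabla_1)\\0&1_B\Phi(X)\end{bmatrix}.$$
Here $M$ acts on the right through the identity of $X\otimes\nabla_1$, and on the left through the braiding $\sigma:\nabla_1\otimes X\to X\otimes\nabla_1$. This construction is functorial and exact in $X$, and $\Lambda\langle\one\rangle=\Lambda$.

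Splicing (Q5) with (\ref{Koszul}) gives an exact sequence
$$0\to\one\to T_{2N-2}\to\nabla_{2N-1}\otimes\nabla_1\to\nabla_{2N}\to0.$$
Since $\Phi(\St)$ is projective, (Q5) shows that the two middle terms give negligible bimodules. Hence $\Lambda\langle\nabla_{2N}\rangle$ induces the functor $\Sigma^2$ on $\stab(M)$.

We compare this bimodule with $\Pi_N$. Consider the multiplication maps
$$r:\nabla_{2N}\otimes\nabla_1\to\nabla_{2N+1},\qquad l:\nabla_1\otimes\nabla_{2N}\to\nabla_{2N+1}.$$
By (Q2), $r\sigma=cl$ for some $c\in k^\times$. It follows that
$$\begin{bmatrix}\id&\Phi(r)\\0&c\end{bmatrix}:\Lambda\langle\nabla_{2N}\rangle\longrightarrow\Pi_N$$
is a map of $\Lambda$-bimodules. By (\ref{matrix}) and (\ref{Koszul}), its kernel is $1_AR_{2N-1}$ and its cokernel is $1_BR_{2N-1}$. Both are negligible by (Q5). Proposition \ref{powers} now gives $S^{-N}\cong\Sigma^2$.
\end{proof}

\subsection{The Index Theorem}

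Let $b_n$ be the number of non-projective indecomposable summands of $(M\oplus M^*)^{\otimes n}$, counted with multiplicity. The \textbf{stable growth} of $M$ is
$$\beta(M)=\limsup_nb_n^{1/n}.$$
It depends only on the class of $M$ in $\sB(C)$.

\begin{theorem}
\label{index}
Let $\operatorname{char}k=0$, and let $M$ be $\delta$-separable, with $\delta=-(q+q^{-1})$. The following are equivalent.\\
1) $\stab(M)$ is fractionally Calabi-Yau.\\
2) $M$ is of Verlinde type.\\
3) $N<\infty$, and the stable action of $M$ lifts to an action making $\rmod{A}\oplus\rmod{B}$ an exact module category over $\U$.\\
4) $\beta(M)<2$.

If these conditions hold, then $q^2$ has finite order $N\ge3$, $\beta(M)=2\cos(\pi/N)$, and $\stab(M)$ is $(-2,N)$-Calabi-Yau.
\end{theorem}

\begin{proof}
Conditions 2) and 3) are equivalent by Theorem \ref{lifting} and Proposition \ref{exact}. They imply 1) by Proposition \ref{CY}. For the other implications, choose $\Phi$ as in Section \ref{powers section}. We claim:
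\begin{equation}
\label{ideal}
\text{if $\Phi(X)$ is projective for some nonzero $X\in\U$, then 2) holds.}
\end{equation}
The evaluation $X^\vee\otimes X\to\one$ is surjective. If $N=\infty$, it splits by (Q6). Then $C$ is a projective bimodule, contrary to our assumption that $C$ is not semisimple. So $N<\infty$, and the projective object $\St$ is a summand of $\St\otimes X^\vee\otimes X$. This proves (\ref{ideal}).

Assume 1), say $S^l\cong\Sigma^m$ with $l>0$. The functor $Z\mapsto Z1_A$ descends to a triangulated functor $\stab(M)\to D^s(A)$. For a $B$-module $Y$, it kills $Y\otimes\Lambda$, and hence also $S^{-l}(Y\otimes\Lambda)\cong Y\otimes\Pi_l$. By (\ref{matrix}), this says that $Y\otimes R_{2l-1}$ is projective.

Now let $X$ be an $A$-module. Since $\delta\ne0$, it is a summand of $X\otimes V\otimes V$. Using the braiding, $X\otimes R_{2l-1}$ is a summand of $(X\otimes V)\otimes R_{2l-1}\otimes V$. This is projective, as $X\otimes V$ is a $B$-module. By Lemma \ref{projectivity}, $R_{2l-1}=\Phi(\nabla_{2l-1})$ is a projective bimodule, and (\ref{ideal}) gives 2).

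Assume 2). By (Q4), the objects $\Psi(T_0),\dots,\Psi(T_{N-2})$ are nonzero, and $V^{\otimes n}$ is stably a direct sum of copies of them. The number of copies is the number of walks of length $n$ starting at one end of a path with $N-1$ vertices. Hence $\beta(M)=2\cos(\pi/N)<2$.

Finally, suppose 2) fails. By (\ref{ideal}), no $\Phi(T_j)$ is projective. By (Q6), $\nabla_1^{\otimes n}$ has at least $2^n/(2n+2)$ indecomposable summands. Thus $\beta(M)\ge2$.
\end{proof}

\subsection{Coxeter Diagrams}

In this subsection $k=\mathbb{C}$. Let $\Delta$ be a finite connected quiver with at least one arrow, in which each vertex is a source or a sink. A \textbf{positive species} on $\Delta$ consists of
\begin{itemize}
\item a non-semisimple symmetric algebra $A_i$, with a symmetrizing form, for each vertex $i$;
\item an $(A_i,A_j)$-bimodule $M_a$, projective on each side, for each arrow $a:i\to j$, such that $\pi_{M_a}$ and $\pi_{M_a^*}$ are positive real numbers modulo the projective centres.
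\end{itemize}
Let $A$ and $B$ be the products of the algebras at the sources and at the sinks, and let $M=\bigoplus_aM_a$. Then $\stab(M)$ is the stable monomorphism category of the species.

After rescaling one form, each $M_a$ is $\delta_a$-separable for some $\delta_a>0$. Let $m_a\ge3$ be the corresponding integer $N$ if $M_a$ is of Verlinde type, and let $m_a=\infty$ otherwise. For example, $m_a=3$ exactly when $M_a$ is a stable equivalence of Morita type. The \textbf{Coxeter diagram} of the species is the graph of $\Delta$ with labels $m_a$, where parallel arrows are replaced by one edge labelled $\infty$.

\begin{theorem}
\label{Gabriel}
The stable monomorphism category of a positive species is fractionally Calabi-Yau if and only if its Coxeter diagram is of finite type. In that case it is $(-2,h)$-Calabi-Yau, where $h$ is the Coxeter number.
\end{theorem}

\begin{proof}
Let $p_{ij}$ be the sum of the relatively projective elements in $A_i$ of all the bimodules joining $i$ and $j$, viewed as a real number. If the form on each $A_i$ is rescaled by $s_i$, the loop of $M\oplus M^*$ at $i$ becomes $\sum_jp_{ij}s_j/s_i$. Taking a Perron-Frobenius eigenvector $(s_i)$ shows that $M$ is $\delta$-separable for some $\delta>0$. By Theorem \ref{index}, we must show that $\beta(M)<2$ exactly in finite type, and that then $\beta(M)=2\cos(\pi/h)$.

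If some $m_a=\infty$, then $\beta(M)\ge\beta(M_a)\ge2$. So assume all $m_a$ are finite. Let $G$ be the symmetric matrix whose $(i,j)$ entry is the sum of $2\cos(\pi/m_a)$ over the arrows joining $i$ and $j$. Let $\mu$ be its Perron-Frobenius eigenvalue and $(x_i)$ a positive eigenvector. It is classical that the diagram is of finite type if and only if $\mu<2$, and that then $\mu=2\cos(\pi/h)$ \cite[Chapter V]{Bo}.

Fix a vertex $i$. A \emph{word} is a sequence $w=(a_1,j_1)\cdots(a_r,j_r)$ with $r\ge0$, $a_s\ne a_{s+1}$ and $1\le j_s\le m_{a_s}-2$, which can be traced from $i$ as follows. Each $a_s$ must be incident to the current vertex, and one crosses $a_s$ exactly $j_s$ times. If $\Psi_a$ denotes the stable action of $M_a$, put
$$E_w=A_i\otimes\Psi_{a_1}(T_{j_1})\otimes\cdots\otimes\Psi_{a_r}(T_{j_r})\in\sB(C).$$
This object is nonzero. Indeed, by (Q4), tensoring it with the same factors in reverse order produces $A_i$ as a summand.

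Let $w$ end at the vertex $v$, and let $a$ be an arrow at $v$. Write $w=w'(a,j)$, where $j\ge0$, the last letter of $w'$ does not involve $a$, and $w'(a,0)=w'$. By (Q4),
$$E_w\otimes(M_a\oplus M_a^*)\cong E_{w'(a,j-1)}\oplus E_{w'(a,j+1)},$$
where indices outside $[0,m_a-2]$ are omitted. Joining $w$ to these words, for all $a$, defines a connected, locally finite graph $\Gamma_i$. Then $A_i\otimes(M\oplus M^*)^{\otimes n}$ is stably a sum of objects $E_w$, one for each walk of length $n$ starting at the empty word. Moreover, the function
$$w\mapsto x_v\prod_s\frac{\sin((j_s+1)\pi/m_{a_s})}{\sin(\pi/m_{a_s})}$$
is a positive eigenfunction of the adjacency operator of $\Gamma_i$, with eigenvalue $\mu$.

If every $\Gamma_i$ is finite, each has spectral radius $\mu$, and so $\beta(M)=\mu$. If some $\Gamma_i$ is infinite, it contains arbitrarily long paths, whose spectral radii tend to $2$. Counting walks in these paths gives $\beta(M)\ge2$, and restricting the eigenfunction to them gives $\mu\ge2$. The theorem follows in both cases.
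\end{proof}

\subsection{Examples}

We keep $k=\mathbb{C}$ and let $N\ge3$. Put the same symmetric algebra $A$ at each vertex of the bipartite quiver of type $A_{N-1}$, and the bimodule $A$ on each arrow. All labels are $3$, and $h=N$. The algebra $\Lambda$ is derived equivalent to the algebra of upper triangular $(N-1)\times(N-1)$ matrices over $A$, whose singularity category is $\stab_N(A)$. So Theorem \ref{Gabriel} recovers the $(-2,N)$-Calabi-Yau property of \cite{BM}.

Next we realize the label $N$ over local algebras, using the analogues of the permutation defects of Brunner and Roggenkamp \cite{BR}. Let $A=B=\mathbb{C}[x]/(x^N)$, with the form dual to $x^{N-1}$, and let $\zeta=e^{2\pi\sqrt{-1}/N}$. For an interval $I\subseteq\mathbb{Z}/N$, define
$$P_I=\mathbb{C}[x,y]\Big/\Big(x^N,\ \prod_{i\in I}(y-\zeta^ix)\Big),$$
with $x$ acting on the left and $y$ on the right. This bimodule is indecomposable, and free of rank $|I|$ on each side. It is projective exactly when $|I|=N$. Tensoring with the invertible bimodule $P_{\{i\}}$ translates $I$.

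Put $M=P_{[0,1]}$, so that $M^*\cong P_{[-1,0]}$. It is an extension of $P_{\{0\}}$ by $P_{\{1\}}$, split on each side. Computing with adapted dual bases, its two relatively projective elements are $1+\zeta$ and $1+\zeta^{-1}$. After rescaling the form on $B$, both equal $2\cos(\pi/N)$.

For $1\le j\le N-2$, we claim that
$$P_{[0,1]}\otimes P_{[0,j]}\cong P_{[0,j+1]}\oplus P_{[1,j]}.$$
The left side is the reduction modulo $x^N$ of the coordinate ring of the union of the lines $z=\zeta^ax$, $y=\zeta^{a+i}x$, for $a\in[0,1]$ and $i\in[0,j]$. As $\zeta^{j+1}\neq1$, some linear form $z+c_1x+c_2y$ vanishes on the two lines $(a,i)=(0,0)$ and $(1,j)$. This form and $1$ generate the bimodule. They define a surjection from the right side, and the dimensions agree.

It follows that $\beta(M)=2\cos(\pi/N)$, so $M$ has label $N$ by Theorem \ref{index}. A connected Coxeter diagram of finite type has at most one label greater than $3$. Using $M$ on that edge and identity bimodules on the others realizes every such diagram of rank at least two. For instance, $N=5$ gives species of types $H_3$ and $H_4$ over $\mathbb{C}[x]/(x^5)$, whose stable categories are $(-2,10)$- and $(-2,30)$-Calabi-Yau.

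\end{document}
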